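# The Navier–Stokes Equations in the Half Plane with White Noise Dirichlet Boundary Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Navier–Stokes equations above a rigid wall whose velocity is white noise in time. We prove global well-posedness for initial data of arbitrary size, provided that the noise intensity lies below a universal constant. The boundary data is scaling critical, and the usual energy argument fails at every positive intensity. We replace it by an energy estimate in the mean, which rests on a propagation of smallness estimate near the wall.

## 1. Introduction

Over the past decades, a fairly complete linear theory of parabolic problems with Dirichlet boundary noise has been developed ([3, 7, 9, 13]). Solutions are smooth in the interior and singular at the boundary, and the singularity can be measured by powers of the distance to the boundary. Hummel [17] carried this out for general boundary systems with data of negative regularity. His work leaves two directions open. It does not cover nonlinear problems such as the Navier–Stokes equations, and for initial value problems with Dirichlet conditions it requires time regularity above $-\frac12$, which just excludes white noise.

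We consider a problem in which both difficulties are present:
$$
\begin{aligned}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p&=0,\quad \operatorname{div}u=0&&\text{in }(0,\infty)\times\mathbb R^2_+,\\
u&=\sigma\dot W(t)\,e_1&&\text{on }(0,\infty)\times\partial\mathbb R^2_+,\\
u(0,\cdot)&=u_0 .
\end{aligned}\tag{1.1}
$$
Here $W$ is a real Brownian motion, so the wall slides along itself and its position is $\sigma W$. The scaling $u\mapsto Lu(L^2t,Lz)$ preserves both the equations and the law of the boundary data. Hence $\sigma$ cannot be made small by passing to short times.

Our main result is Theorem 6.2: **there is a universal $\sigma_0>0$ such that for $0\le\sigma\le\sigma_0$ and every solenoidal $u_0\in H^1_0(\mathbb R^2_+)$, problem (1.1) almost surely has a unique global solution.** This solution is the limit of the classical solutions with mollified noise. There is no restriction on the size of $u_0$.

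To see the difficulty, write $z=(x,y)$ and $u=U(t,y)e_1+v$, where $U$ solves the heat equation on the half line with boundary value $\sigma\dot W$. Then
$$
\tfrac12\|v(T)\|_2^2+\int_0^T\|\nabla v\|_2^2\,dt=\tfrac12\|u_0\|_2^2-\int_0^T\!\!\int v_1v_2\,\partial_yU\,dz\,dt.\tag{1.2}
$$
Hardy's inequality would control the last term if $y^2\partial_yU$ were uniformly small. But as $y\to0$, this quantity behaves like a stationary Gaussian process in $\log y$. It is therefore unbounded however small $\sigma$ is. Its large values are rare, but a large solution might concentrate its energy exactly where they occur.

We exclude this in three steps. First, the energy which a large value feeds into a box at the wall saturates when the flow there is strong. Second, a quiet region near the wall stays quiet unless much more energy is dissipated around it. Thus only boxes which were active beforehand matter. Third, this earlier activity is independent of the subsequent noise.

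The paper is organized as follows:

- Section 2 contains kernel bounds for the Stokes semigroup.
- Section 3 studies the Poisson extension $U$ of white noise.
- Section 4 constructs local solutions in mixed scales.
- Section 5 proves the propagation of smallness.
- Section 6 derives the energy estimate and the main theorem.

### Comments on the Assumptions

The noise does not depend on the tangential variable, so $Ue_1$ is itself a solution and no renormalization is needed. We do not treat tangentially varying noise, and we do not know whether the bound on $\sigma$ is necessary. For viscosity $\nu$, the bound reads $\sigma^2\le\sigma_0^2\nu$.

### Comparison to Other Works

The closest result is due to Agresti, Blessing and Luongo [1]. They prove global well-posedness in a two-dimensional channel for fractional Dirichlet noise with Hurst parameter $H>3/4$. Their noise may vary along the wall, but it is subcritical. White noise corresponds to $H=1/2$. Agresti and Luongo [2] treat white noise in a Neumann type condition, which is less singular by one normal derivative. A three-dimensional model with boundary noise and small data is studied in [10], and Fan, Jolly and Pakzad [12] consider a wall with Ornstein–Uhlenbeck velocity. For deterministic rough boundary data we refer to [4, 5, 14]. We are not aware of an earlier global result for large data and Dirichlet white noise.

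Hairer and Rosati [15] overcome a borderline failure of the energy estimate for noise in the bulk, by a different method. Our saturation estimate is a localized form of the background flow method of Hopf [16] and Doering and Constantin [11]. Section 5 is in the spirit of the local-in-space estimates of Jia and Šverák [18], and it uses a quantitative Aubin–Lions argument. Section 3 borrows the counting argument for greedy lattice animals [8] and Lindley's recursion from queueing theory.

### Notations and Assumptions

We fix $\alpha=10^{-5}$ and write $\bar y=\min\{y,1\}$ and $B_L=\{z\in\mathbb R^2_+:|z|<L\}$. Constants implied by $\lesssim$ are universal. In particular, they do not depend on $\sigma$ or on the parameters $\Gamma$, $\delta$, $K$ introduced below. The filtration $(\mathcal F_t)$ of $W$ satisfies the usual conditions.

Let $\mathbb V$ be the space of solenoidal fields in $H^1_0(\mathbb R^2_+)$ and $\mathbb H$ its closure in $L^2$. Let $\Pi$ be the orthogonal projection onto $\mathbb H$, let $A$ be the Stokes operator, and put $S(\tau)=e^{-\tau A}\Pi\operatorname{div}$. For $v\in\mathbb V$ we set
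$$g=g_v=|\nabla v|+|v|/y,$$
so that $\|g\|_2\lesssim\|\nabla v\|_2$ by Hardy's inequality. We use the standard energy theory of the Stokes and two-dimensional Navier–Stokes equations [20].

Let $P(t,y)=y(4\pi t^3)^{-1/2}e^{-y^2/4t}1_{t>0}$. For Borel sets $E\subset(0,\infty)$ put
$$U_E(t,y)=\sigma\int_EP(t-s,y)\,dW_s,\qquad U=U_{(0,\infty)},\qquad N_Uv=U\,(e_1\otimes v+v\otimes e_1).$$
These fields are smooth on $\mathbb R\times(0,\infty)$.

**Definition 1.1.** A *mild solution* on $[0,T]$ is a measurable field $v$ with $\sup t^{1/8}\bar y^{-1/10}|v(t,z)|<\infty$ such that
$$v(t)=e^{-tA}u_0-\int_0^tS(t-s)\big(v\otimes v+N_Uv\big)(s)\,ds.\tag{1.3}$$
The integral is defined through the kernel of $S$. We then call $u=Ue_1+v$ a solution of (1.1).

Since $v$ vanishes at the wall, $u(\cdot,x,y)\to\sigma\dot We_1$ in $\mathscr D'(0,\infty)$ as $y\to0$. Thus the boundary condition holds as a limit in normal direction, as in [17].

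## 2. Preliminaries

For $\tau>0$ we always write $r=\sqrt\tau$, and we set
$$\mathsf k_\tau(z,z')=(r+|z-z'|)^{-3}+(r+y')^{-1}(r+|z-z'|)^{-2}.$$
Bounds of the following type go back to Solonnikov [19]. We include a proof because we cannot afford logarithmic losses.

**Lemma 2.1.** *For $G\in L^2$ and $f\in\mathbb H$,*
$$|S(\tau)G(z)|\lesssim\frac y{y+r}\int\mathsf k_\tau(z,z')|G(z')|\,dz',\qquad|e^{-\tau A}f(z)|\lesssim\frac{ry}{y+r}\int\mathsf k_\tau(z,z')|f(z')|\,dz'.$$

*Proof.* By scaling, let $\tau=1$. Both fields vanish at $y=0$. It therefore suffices to bound them and their $y$-derivatives without the factor $y/(y+1)$.

Let $\nabla^\perp=(\partial_y,-\partial_x)$. The kernel of $(\lambda+A)^{-1}\Pi$ is $\nabla_z^\perp\otimes\nabla_{z'}^\perp\mathcal G$, where $\mathcal G$ is the Green function of $\Delta^2-\lambda\Delta$ with $\psi=\partial_y\psi=0$ on the boundary. Take the Fourier transform in $x$ and put
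$$\mu=(\lambda+\xi^2)^{1/2},\qquad E(y)=\int_0^ye^{-|\xi|(y-s)-\mu s}\,ds.$$
Then
$$\mathcal G=\mathcal G_0-(\mu+|\xi|)^{-1}E(y)E(y'),$$
where $\mathcal G_0$ belongs to the conditions $\psi=\partial_y^2\psi=0$. Indeed, $E$ solves the homogeneous equation with $E(0)=0$ and $E'(0)=1$, and
$$\partial_y\mathcal G_0(0,y')=\lambda^{-1}(e^{-|\xi|y'}-e^{-\mu y'})=(\mu+|\xi|)^{-1}E(y').$$
The part $\mathcal G_0$ produces the Oseen kernel and its mirror image. Their derivatives of order $n$ are $O((1+|z-z'|)^{-2-n})$. On $\mathbb H$ this part acts as the heat semigroup with reflection.

For the remaining part we invert the Laplace transform along $\lambda=\zeta-\xi^2$, where $\zeta$ runs through the boundary of $\{|\zeta|>1,\ |\arg\zeta|<3\pi/4\}$. Then $\mu=\sqrt\zeta$ is independent of $\xi$ and $\operatorname{Re}\mu\gtrsim|\mu|\ge1$. The factor $e^\zeta$ absorbs all powers of $\mu$. We have
$$E'=e^{-\mu y}-|\xi|E,\qquad E''=-(\mu+|\xi|)e^{-\mu y}+\xi^2E.$$
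Thus every term to be estimated is $e^{-\xi^2}(\mu+|\xi|)^{-1}$ times two factors. The first is a polynomial in $\mu,\xi,|\xi|$ times $e^{-\mu y}$, or a monomial in $\xi,|\xi|$ of positive degree times $E(y)$. The second is a polynomial times $e^{-\mu y'}$, or a monomial of degree two times $E(y')$.

If $b$ is a Schwartz function on $[0,\infty)$ and $Y\ge0$, integration by parts gives
$$\Big|\int_0^\infty\xi^nb(\xi)e^{-\xi(Y\pm ix)}d\xi\Big|\le C_{b,n}(1+|x|+Y)^{-n-1},\qquad\Big|\int_0^\infty b(\xi)\cos(x\xi)\,d\xi\Big|\le C_b(1+|x|)^{-2}.$$
Insert the integral which defines $E$. Terms containing $E(y')$ are then $O((1+|x-x'|+y+y')^{-3})$. All others are $O((1+|x-x'|+y)^{-2}e^{-cy'})$. This proves the first bound.

For $f=\nabla^\perp\psi_0\in\mathbb H$, integration by parts gives
$$\int_0^\infty(E'\hat\psi_0'+\xi^2E\hat\psi_0)\,dy'=(\mu+|\xi|)\mu^{-1}\int_0^\infty e^{-\mu y'}\hat f_1\,dy'.$$
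Hence only terms of the second kind occur, and the second bound follows. ∎

We record some elementary consequences. For $1<p<\infty$ and $\rho\ge0$, Hölder's inequality gives
$$\int_{|z'-z|\ge\rho}\mathsf k_\tau(z,z')|f(z')|\,dz'\le C_p\,r^{-1/p}(r+\rho)^{-1-1/p}\|f\|_p.\tag{2.1}$$
With $h=r+|y-y'|$ we have
$$\kappa_\tau(y,y'):=\frac y{y+r}\int\mathsf k_\tau\,dx'\lesssim\frac y{y+r}\Big(\frac1{h^2}+\frac1{h(r+y')}\Big).\tag{2.2}$$
For $r\le1$ and $0\le\nu<1$ this implies
$$\int\kappa_\tau\,\bar y'^{-\nu}dy'\le C_\nu\frac y{y+r}\,r^{-1-\nu},\qquad\int\kappa_\tau\,\bar y'^{1/2}dy'\lesssim\frac y{y+r}\,\frac{(\bar y+r)^{1/2}}r.\tag{2.3}$$
We will often use $y/(y+r)\le\bar y^\beta r^{-\beta}$ for $r\le1$ and $0\le\beta\le1$.

## 3. The Poisson Extension of White Noise

### 3.1. A last-passage functional

Let $\Gamma\ge1$ be a large constant, to be fixed in Section 6. Put $\ell_i=2^{-i}$, $Y_0=(\frac12,\infty)$ and $Y_i=(\ell_i/2,\ell_i]$ for $i\ge1$. A *cell* of level $i$ is a set $I\times Y_i$, where $I$ is one of the $4^i$ equal half-open intervals which partition $[0,1]$, the last one being closed. Let $I^*$ be the union of $I$ and its left neighbour, if there is one. For smooth $f$ and $t\in I$ set
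$$V_f(t,i)=\sup_{I^*\times Y_i}\max\{1,y\}^{1-\alpha}\big(|f|+y|\partial_yf|\big).$$

A *path* $\gamma$ is a finite sequence of stays. Each stay consists of a level and a closed time interval in $[0,1]$, possibly of length zero. The next stay starts when the previous one ends, at an adjacent level. For each stay we count the cells of its level which it meets, and $|\gamma|$ is the sum of these numbers.

**Definition 3.1.** The *value* of a path is $\Gamma\int V_f(s,\gamma(s))^2ds-\frac\alpha4|\gamma|$. Let $\phi(t,i)$ be the positive part of the supremum of the values of all paths ending at time $t$ on level $i$. We put
$$\mathcal L(f)=\sup_{t,i}\big(\phi(t,i)-\tfrac\alpha4i\big)\ge0.$$

The function $\phi(\cdot,i)$ is nondecreasing on each cell, hence measurable. The functional $\mathcal L$ is convex, and $\mathcal L(f)\le\Gamma\sup V_f^2$. With $\Lambda=e^{\mathcal L(f)}$ we have $e^{\phi(t,i)}\le\Lambda\ell_i^{-\alpha/2}$. A path which stays in one cell shows that $\ell_i^2V_f^2\lesssim1+\mathcal L(f)+i$. In particular,
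$$y|f|+y^2|\partial_yf|\lesssim\Lambda\max\{y,1/y\}^\alpha.\tag{3.1}$$

A *window* of scale $L=2^n$ is an interval $J=[t_0,t_0+L^2]$. We write $\mathcal L_J(f)$ for the value of $\mathcal L$ at the rescaled function $Lf(t_0+L^2t,Ly)$.

**Lemma 3.2.** *For every $m\ge1$ there is $c_m>0$ such that $\mathbb Ee^{m\mathcal L_J(3U_E)}\le2$ for all $J$ and $E$, provided that $\Gamma\sigma^2\le c_m$.*

*Proof.* We may assume that $m$ is large. After rescaling, $J=[0,1]$ and $E\subset\mathbb R$. For a finite set $\mathcal C$ of cells, let $X_{\mathcal C}$ be the $L^2(0,1)$-norm of
$$t\mapsto\max\{V_{3U_E}(t,i):I\times Y_i\in\mathcal C,\ t\in I\},\qquad\max\emptyset=0.$$
This is a seminorm of a Gaussian field. The variance of $\partial_t^a\partial_y^bU_E$ is at most $C_{a,b}\sigma^2y^{-2-4a-2b}$. Sobolev's embedding on each cell gives $\mathbb EX_{\mathcal C}^2\lesssim\sigma^2|\mathcal C|$. On level $0$ one sums over dyadic $y$ and uses the factor $y^{-\alpha}$.

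Now replace $dW$ by $b\,dt$ with $b\in L^2$. We have $|P|+y|\partial_yP|\lesssim y(t+y^2)^{-3/2}$. So the resulting $V(t,i)$ is bounded by $C\sigma$ times the Hardy–Littlewood maximal function of $b$ at $t$ if $i\ge1$, and by $C\sigma\|b\|_2$ if $i=0$. Hence $X_{\mathcal C}$ is $C\sigma$-Lipschitz in Cameron–Martin directions. Borell's inequality [6] gives
$$\mathbb P(X_{\mathcal C}>\mathbb EX_{\mathcal C}+C\sigma u)\le e^{-u^2/2}.$$
Thus $\mathbb E\exp(cX_{\mathcal C}^2/\sigma^2)\le e^{C|\mathcal C|}$. By Jensen's inequality, $\mathbb E\exp(m\Gamma X_{\mathcal C}^2)\le2^{|\mathcal C|}$ if $m\Gamma\sigma^2$ is small.

The paths with $|\gamma|=N$ which end on level $i$ give rise to at most $4^i6^N$ sequences of cells. Therefore
$$\mathbb Ee^{m\mathcal L_J(3U_E)}\le1+\sum_{i\ge0,\,N\ge1}4^i12^Ne^{-m\alpha(N+i)/4}\le2.\qquad∎$$

### 3.2. Decoupling from the past

The field $U$ has a long memory. We therefore go back in time until the past of the noise is harmless. For $j\in\mathbb Z$, $s\in\mathbb R$ and $k\in\mathbb N_0$ put
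$$t_k=(s-4^{j+k})_+,\qquad J_k=[t_k,t_k+4^{j+k+2}].$$

**Lemma 3.3.** *There is a random integer $k^*=k^*(j,s)\ge0$ such that $\lambda=\mathcal L_{J_{k^*}}(U)+k^*+2$ satisfies*
$$\mathbb E\big[1_{k^*=k}\,e^{m\lambda}\mid\mathcal F_{t_k}\big]\le C_me^{-5k}\qquad(k\in\mathbb N_0)$$
*for every $m\ge1$, provided that $\Gamma\sigma^2\le c_m'$. The constants $C_m,c'_m>0$ depend only on $m$.*

*Proof.* Let $U_i=U_{(t_{i+1},t_i)}$, and let $2^{j+i}o_i$ be the oscillation of $W$ on this interval. The variables
$$\xi_i=\mathcal L_{J_i}(3U_i)+\Gamma\sigma^2o_i^2$$
are independent and vanish for large $i$. By Lemma 3.2, any prescribed exponential moment of $\xi_i$ is at most $2$ when $\Gamma\sigma^2$ is small. Put
$$Z_k=\sum_{i\ge k}2^{-\alpha(i-k)}\xi_i,\qquad k^*=\min\{k:Z_k\le1\}.$$

Let $i>k$. If $(t_{i+1},t_i)$ is not empty, its distance from $J_k$ is at least $\frac344^{j+i}$. Integration by parts in the stochastic integral gives
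$$|U_i|+y|\partial_yU_i|\lesssim\sigma o_i2^{j+i}(2^{j+i}+y)^{-2}\quad\text{on }J_k.$$
After rescaling to $J_k$, this yields $V_{U_i}\lesssim\sigma o_i2^{-\alpha(i-k)}$. Write $U=U'+U_k+\sum_{i>k}U_i$ with $U'=U_{(t_k,\infty)}$. By convexity,
$$\mathcal L_{J_k}(U)\lesssim\mathcal L_{J_k}(3U')+Z_k.$$
On $\{k^*=k\}$ we have $Z_k\le1$ and $k\le\sum_{i<k}Z_i\lesssim1+\sum_{i<k}\xi_i$. Thus on this event
$$\lambda\le C(1+X_k),\qquad X_k=\mathcal L_{J_k}(3U')+\sum_{i<k}\xi_i.$$
The variable $X_k$ is independent of $\mathcal F_{t_k}$. By the Cauchy–Schwarz inequality, any prescribed exponential moment of $X_k$ is at most $2^{k+1}$ for small $\Gamma\sigma^2$. Since $k\le\lambda$, we have
$$1_{k^*=k}e^{m\lambda}\le e^{-6k}e^{(m+6)C(1+X_k)},$$
and the assertion follows. ∎

### 3.3. Separating the large values

**Lemma 3.4.** *Let $\delta\in(0,1)$ and $\Gamma\ge C\delta^{-2}$. There are functions $\Phi_j(t,y)$ supported in $2^{j-1}\le y\le2^{j+1}$ and continuous adapted processes $M_j(t)$, $j\in\mathbb Z$, with the following properties.*

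*(a) $y^2\big|\partial_yU-\sum_j\partial_y^2\Phi_j\big|\lesssim\delta$.*

*(b) $|\Phi_j|+y|\partial_y\Phi_j|+y^2|\partial_y^2\Phi_j|+y|U|\lesssim M_j$ for $2^{j-1}\le y\le2^{j+1}$.*

*(c) Let $J$ be a window of scale $2^n$ with $n\ge j+2$, and let $\lambda=\mathcal L_J(U)+n-j$. If $[t,t+4^{j+1}]\subset J$, then $M_j(t)\lesssim\Gamma^{-1/2}\lambda$. For these $t$, the function $\Phi_j$ is Lipschitz in $t$ with constant $\lesssim4^{-j}e^{2\lambda}$.*

*(d) Almost surely, $\sup_{t\le1}M_j(t)\le\delta$ for all large $j$.*

*Proof.* Let $\Psi=\int_1^yU\,dy'$, $\Psi_j=\Psi(t,2^j)$ and $\Delta_j=\Psi_{j+1}-\Psi_j$. Let $R_j(t)$ be the supremum of $y|U|+y^2|\partial_yU|$ over $2^{j-1}\le y\le2^{j+1}$. Then $|\Delta_j|\le R_j$. The heat equation gives $|\partial_t\Delta_j|\lesssim4^{-j}R_j$. With $\Delta^\pm$ denoting positive and negative parts, define
$$h_j^\pm=\sup_{N\ge0}\sum_{i=j-N}^{j-1}(\Delta_i^\pm-\delta),\qquad h_j=h_j^+-h_j^-,\qquad M_j=R_j+h_j^++h_j^-.$$

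In the situation of (c), rescale $J$ to $[0,1]$. Consider the path which occupies level $i$ during $[t+4^{-i-1},t+4^{-i}]$, for $i$ decreasing from $n-j+N$ to $n-j-1$. Each stay meets at most two cells, and $t\in I^*$ for each of them. The definition of $\mathcal L$ gives $\Gamma\sum_{i=j-N}^jR_i(t)^2\lesssim\lambda+N$. Hence
$$\sum_{i=j-N}^jR_i(t)\le C\Gamma^{-1/2}(\lambda+N)\le\tfrac\delta2(\lambda+N).$$
It follows that $M_j\lesssim\Gamma^{-1/2}\lambda$, and that only $N\le\lambda$ matters in the definition of $h_j^\pm$. So $h_j^\pm$ is Lipschitz with constant $\lesssim4^{-j}\lambda4^\lambda\lesssim4^{-j}e^{2\lambda}$.

Choose a smooth dyadic partition of unity $\chi_j(y)=\chi(2^{-j}y)$ with $\operatorname{supp}\chi\subset[\frac12,2]$, and put
$$\Phi_j=\chi_j\,(\Psi-\Psi_j+h_j).$$
Then (b) and (c) hold. The recursion $h_{j+1}^\pm=(h_j^\pm+\Delta_j^\pm-\delta)_+$ shows that the sequence $\Psi_j-h_j$ has increments of modulus at most $\delta$. Since $\Psi-\sum_j\Phi_j=\sum_j\chi_j(\Psi_j-h_j)$, we obtain (a). Finally, $\sup_{t\le1}R_j\to0$ as $j\to\infty$. By the recursion, $h_j^\pm$ vanishes on $[0,1]$ for large $j$, which gives (d). ∎

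## 4. Local Solutions in Mixed Scales

Sections 4 and 5 are deterministic. In them, $U$ is any smooth function on $[0,1]\times(0,\infty)$ with $\Lambda=e^{\mathcal L(U)}<\infty$. We assume that $\Gamma$ exceeds a universal constant.

For $\alpha\le\beta\le\frac23$ and $y\in Y_i$ define the weight $a_\beta(t,y)=t^{-1/8}\ell_i^\beta e^{\phi(t,i)}$. Then
$$t^{-1/8}\bar y^\beta\le a_\beta\lesssim\Lambda t^{-1/8}\bar y^{\beta-\alpha/2}.\tag{4.1}$$
In this weight the noise term is a small perturbation.

**Lemma 4.1.** *For $0<t\le1$ and $y>0$,*
$$\int_0^t\!\!\int_0^\infty\kappa_{t-s}(y,y')\,|U(s,y')|\,a_\beta(s,y')\,dy'\,ds\lesssim\Gamma^{-1/2}a_\beta(t,y).$$

*Proof.* Let $y\in Y_i$, $y'\in Y_{i'}$, $\ell=\ell_i$, $\ell'=\ell_{i'}$, $r=\sqrt{t-s}$ and $V=V_U(s,i')$. Let $s+u$ be the smaller of $t$ and the right endpoint of the time interval of level $i'$ which contains $s$.

Extend a path ending at $(s,i')$ as follows. Stay on level $i'$ until $s+u$. Pass to the largest level $i''\le\min\{i,i'\}$ with $\ell_{i''}\ge r$, wait until $t$, and pass to level $i$. This adds at most $i+i'-2i''+C$ cells. Hence
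$$e^{\phi(s,i')-\phi(t,i)}\lesssim e^{-\Gamma V^2u}\,\Theta^{\alpha/2},\qquad\Theta=\frac{(r+\ell+\ell')^2}{\ell\ell'}.$$
By (2.2),
$$\int_{Y_{i'}}\kappa_{t-s}\,dy'\lesssim\frac{1_{|i-i'|\le1,\ r\le\ell}}r+\frac{\ell\ell'}{(\ell+r)(\ell'+r)(r+\ell+\ell')}.\tag{4.2}$$
We multiply this by $(t/s)^{1/8}(\ell'/\ell)^\beta\Theta^{\alpha/2}Ve^{-\Gamma V^2u}$, integrate in $s$, and sum over $i'$.

Split $(0,t)$ into the intervals $D_n$ on which $r_n/2<r\le r_n:=2^{-n}\sqrt t$. Since $Ve^{-\Gamma V^2u}\le(\Gamma u)^{-1/2}$, Hölder's inequality with exponents $3$ and $\frac32$ gives
$$\int_{D_n}(t/s)^{1/8}Ve^{-\Gamma V^2u}ds\lesssim\Gamma^{-1/2}\frac{r_n(r_n+\ell')}{\ell'}.\tag{4.3}$$
The second term in (4.2) therefore contributes at most a constant times
$$\Gamma^{-1/2}\sum_{n,i'}\frac{\ell r_n}{(\ell+r_n)(r_n+\ell+\ell')}\Big(\frac{\ell'}\ell\Big)^\beta\Theta^{\alpha/2}\lesssim\Gamma^{-1/2}\sum_n\frac{r_n}\ell\Big(1+\frac{r_n}\ell\Big)^{\beta+\alpha/2-2}\lesssim\Gamma^{-1/2}.$$

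The first term in (4.2) involves only boundedly many cells, and $\Theta\lesssim1$ there. On $D_0$ we use (4.3). Outside $D_0$ we have $t/s\lesssim1$ and $r\ge\sqrt u$. As $V$ is constant on each cell, each cell contributes at most a constant times
$$\int_0^\infty u^{-1/2}Ve^{-\Gamma V^2u}du\lesssim\Gamma^{-1/2}.\qquad∎$$

**Proposition 4.2.** *Let $u_0\in\mathbb V$.*

*(a) There is a unique maximal mild solution $v$. Either it exists on $[0,1]$, or $t^{1/8}\|v(t)\|_\infty$ becomes unbounded at a time $T^*\in(0,1]$. The first alternative holds if $\Lambda^2\|u_0\|_{L^{40}}\le c$. The solution depends measurably and causally on $U$.*

*(b) On every interval of existence $[0,T]$ we have $v\in C([0,T];\mathbb H)\cap L^2(0,T;\mathbb V)$ and $\|v(t,\cdot,y)\|_{L^2(\mathbb R)}\le C_vt^{-1/8}\bar y^{3/5}$. Moreover, $v\otimes v+N_Uv\in L^2$, the identity (1.2) holds, and*
$$\partial_tv=\Pi\operatorname{div}(\nabla v-v\otimes v-N_Uv)\quad\text{in }L^2(0,T;\mathbb V').\tag{4.4}$$
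*In particular, $v$ can be restarted as a mild solution at any time at which $v(t)\in\mathbb V$.*

*(c) Suppose that $\mathcal L(\tilde U)$ stays bounded while $\sup\bar y^{1+\alpha}|\tilde U-U|\to0$. Then the solution $\tilde v$ for $\tilde U$ eventually exists on $[0,T]$, and $\sup_{t\le T}t^{1/8}\|\tilde v-v\|_\infty\to0$.*

*Proof.* For $X\in\{L^\infty(\mathbb R),L^2(\mathbb R)\}$ put
$$\|v\|_{X,\beta}=\sup_{t\le T,\,y>0}t^{1/8}\bar y^{-\beta}\|v(t,\cdot,y)\|_X.$$
Let $\mathcal T_Uv=\int_0^tS(t-s)N_Uv\,ds$ and $B(b,v)=\int_0^tS(t-s)(b\otimes v)\,ds$. By Lemmas 2.1 and 4.1 and Minkowski's inequality, $\mathcal T_U$ has norm at most $\frac12$ with respect to $\sup\|v(t,\cdot,y)\|_X/a_\beta$. So $1+\mathcal T_U$ is injective on fields with $\|v\|_{X,\alpha}<\infty$. By (4.1), its Neumann series satisfies
$$\|(1+\mathcal T_U)^{-1}f\|_{X,\beta-\alpha}\lesssim\Lambda\|f\|_{X,\beta}\qquad(\alpha\le\beta\le\tfrac23).\tag{4.5}$$

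If $b\otimes v$ vanishes outside a time interval $I$, then (2.3) gives
$$\|B(b,v)\|_{X,2/3}\lesssim\sup_tt^{1/8}\!\int_{I\cap(0,t)}\!(t-s)^{-5/6}s^{-1/4}ds\;\|b\|_{L^\infty,0}\|v\|_{X,0}\lesssim|I|^{1/24}\|b\|_{L^\infty,0}\|v\|_{X,0}.\tag{4.6}$$
By (2.1), (2.3) and the bound $\|u_0(\cdot,y)\|_{L^2}\lesssim\bar y^{1/2}\|u_0\|_{H^1}$, we also have
$$\|e^{-tA}u_0\|_{L^\infty,1/5}\lesssim\|u_0\|_{40},\qquad\|e^{-tA}u_0\|_{L^2,2/3}\lesssim\|u_0\|_{H^1}.$$
Thus mild solutions are exactly the solutions with $\|v\|_{L^\infty,0}<\infty$ of
$$v=(1+\mathcal T_U)^{-1}\big(e^{-tA}u_0-B(v,v)\big).$$
All operators here are causal. Part (a) follows from the contraction principle, applied on successive short intervals, or on $[0,1]$ if $\Lambda^2\|u_0\|_{40}$ is small.

For (b), freeze the first argument of $B$. By (4.5) and (4.6), the resulting linear equation is uniquely solvable for both choices of $X$ simultaneously. This gives the bound in $L^2(\mathbb R)$. By (3.1), it follows that $N_Uv\in L^2((0,T)\times\mathbb R^2_+)$.

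Next, $v$ solves the linear equation $w=e^{-tA}u_0-\mathcal T_Uv-B(v,w)$. Since $\|S(\tau)\|_{L^2\to L^2}\lesssim\tau^{-1/2}$, the same argument gives $v\in L^\infty(0,T;L^2)$. Hence $v\otimes v\in L^2$, and the remaining claims follow from the energy theory of the Stokes equations. For (1.2) one uses
$$\int N_Uv:\nabla v=\int U\,\partial_y(v_1v_2)=-\int v_1v_2\,\partial_yU.$$
The integration by parts is justified by (3.1) and the bound in $L^2(\mathbb R)$.

For (c), the difference $w=\tilde v-v$ satisfies
$$(1+\mathcal T_{\tilde U})w=-\mathcal T_{\tilde U-U}v-B(v,w)-B(w,v)-B(w,w).$$
By (2.3) with $\nu=\frac9{10}+\alpha$, the first term on the right tends to zero in $\|\cdot\|_{L^\infty,1/25}$. Now apply (4.5) for $\tilde U$ and (4.6) on successive short intervals. ∎

## 5. Propagation of Smallness

Let $v$ be a mild solution on $[0,T]$, $T\le1$, with $v(0)\in\mathbb V$. Let $K$ exceed a large universal constant, and assume $\Lambda\le K^\alpha$. With $\langle z\rangle=K+|z|$ put
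$$D(t)=\int\frac{g^2\,\bar y^\alpha}{\langle z\rangle^{1+\alpha}}dz,\qquad F(t)=\int\frac{|v|^2}{y\,\langle z\rangle^2}dz,\qquad\bar D=\int_0^TD\,dt,\qquad\pi_0=D(0)+F(0)^2.$$

**Proposition 5.1.** *We have*
$$\min\Big\{1,\int_0^T\sup_{B_{K/4}}|v|^2dt\Big\}\lesssim K^4\min\{1,\pi_0\}+\bar D.$$

The point is that $\bar D\le1$ allows a dissipation of order $K^{1+\alpha}$ in $B_K$. In the proof we may assume that $\pi_0\le K^{-4}$ and $0<\bar D\le1$.

We start with some spatial estimates. Let $\tilde g=\max\{y,1/y\}^\alpha g$, so that $|\nabla v|+|N_Uv|\lesssim\Lambda\tilde g$ by (3.1). Let $1/q=\frac12+2\alpha$. For $L\ge K$, the Hölder and Sobolev–Poincaré inequalities give
$$\|v\|_{L^{1/(2\alpha)}(B_L)}+\|\tilde g\|_{L^q(B_L)}\lesssim L^{1/2+6\alpha}D^{1/2}.\tag{5.1}$$
If $|z|,r,\rho\lesssim L$, then
$$\int_{|z'-z|\ge\rho}\mathsf k_\tau\,\tilde g\,dz'\lesssim r^{-1/2-2\alpha}(r+\rho)^{-3/2-2\alpha}L^{1/2+6\alpha}D^{1/2},\tag{5.2}$$
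$$\int_{|z'-z|\ge\rho}\mathsf k_\tau\,|v|^2dz'\lesssim\Big(\frac L{r+\rho}\Big)^3F.\tag{5.3}$$
For (5.2), apply (2.1) and (5.1) on $B_{CL}$ and on the dyadic annuli outside it. For (5.3), note that $r+|z-z'|\gtrsim\frac{r+\rho}L\langle z'\rangle$ in the domain of integration, and that $y'\le\langle z'\rangle$.

The next lemma says that the large scales of $v$ cannot change quickly.

**Lemma 5.2.** *With $Q=\pi_0^{1/2}+K^{-1/20}\bar D$ we have $\int_0^t(t-s)^{-1/30}F(s)\,ds\lesssim Q$ for all $t\le T$.*

*Proof.* Let $\eta\in(0,1]$ and $\bar F(t)=\int_0^tF$. For $L=2^iK$, $i\in\mathbb N_0$, we estimate the part of $F(t)$ which comes from $L\le\langle z\rangle<2L$. Put $M=\eta L^{9/10}$.

In the region $y\le M$ we have $|v|^2/y\le yg^2\lesssim M^{1-\alpha}L^\alpha\bar y^\alpha g^2$. Its contribution is therefore
$$\lesssim L^{-1+2\alpha}M^{1-\alpha}D(t)\le\eta^{1/2}L^{-1/20}D(t).$$

In the region $y>M$ the weight is at most $L^{-2}M^{-1}$. There we write
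$$v(t)=v(0)+(1-e^{-M^2A})(v(t)-v(0))+e^{-M^2A}(v(t)-v(0)).$$
The first term contributes at most $F(0)$ after summation over $L$.

For the second term we use $(1-e^{-M^2A})v=-\int_0^{M^2}S(\tau)\nabla v\,d\tau$. To the part of $\nabla v$ in $B_{4L}$ we apply Young's inequality from $L^q$ to $L^2$, with $\mathsf k_\tau\le2r^{-1}(r+|z-z'|)^{-2}$. To the rest we apply (5.2) with $\rho=L$. This gives
$$\|S(\tau)\nabla v\|_{L^2(B_{2L})}\lesssim r^{-1-4\alpha}L^{1/2+6\alpha}D^{1/2}.$$
So the second term contributes
$$\lesssim L^{-2}M^{-1}M^{2-8\alpha}L^{1+12\alpha}\big(D(t)+D(0)\big)\le\eta^{1/2}L^{-1/20}\big(D(t)+D(0)\big).$$

By (4.4), the third term equals $\int_0^tS(M^2)(\nabla v-v\otimes v-N_Uv)\,ds$. By (5.2) and (5.3) with $\rho=0$, it is bounded on $B_{2L}$ by $C(L/M)^3(\bar F(t)+\bar D^{1/2})$. Its contribution is
$$\lesssim M^{-1}(L/M)^6(\bar F(t)^2+\bar D)=\eta^{-7}L^{-3/10}(\bar F(t)^2+\bar D).$$

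Summing over $L$, we obtain
$$F(t)\lesssim\pi_0^{1/2}+K^{-1/20}\big(\eta^{1/2}D(t)+\eta^{-7}(\bar F(t)^2+\bar D)\big).\tag{5.4}$$
Taking $\eta=1$ and integrating gives $\bar F\lesssim Q+K^{-1/20}\bar F^2$. Since $\bar F$ is continuous, $\bar F(0)=0$ and $Q\le1$, we conclude that $\bar F\lesssim Q$. Now (5.4) reads $F(s)\lesssim\eta^{-7}Q+K^{-1/20}\eta^{1/2}D(s)$. With $\eta=(t-s)^{1/15}$ this becomes
$$(t-s)^{-1/30}F(s)\lesssim(t-s)^{-1/2}Q+K^{-1/20}D(s).\qquad∎$$

*Proof of Proposition 5.1.* We use a half disc which shrinks faster when more energy is dissipated. Put
$$\rho(t,z)=K-\frac K4\Big(t+\frac1{\bar D}\int_0^tD\,ds\Big)-|z|,\qquad\omega=(K/\rho)^{1/10}+\rho^{-3/5}.$$
Let $n(T')$ be the supremum of $|v|/(\omega a_\alpha)$ over $\{t\le T',\ \rho>0\}$, with $n(0)=0$. It is finite because $\omega\ge1$.

Fix $(t,z)$ with $\rho(t,z)>0$. Write $\rho_s=\rho(s,z)$, $\omega_s=\omega(s,z)$ and $\tau=t-s$. By construction,
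$$\rho_s\ge\rho_t,\qquad\rho_s\ge K\tau/4,\qquad\int_0^tD\,\rho_s^{-1-\nu}ds\le\frac{4\bar D}{\nu K}\rho_t^{-\nu}\quad(\nu>0).\tag{5.5}$$
We split the sources in (1.3) into an *inner* part, where $|z'-z|<\rho_s/2$, and an *outer* part.

*The initial value.* On $B_{2K}$ we use (2.1) and (5.1). Outside $B_{2K}$ we use $\mathsf k_t|v|\lesssim|z'|^{-2}g$ and (5.1) on dyadic annuli. This gives
$$|e^{-tA}v(0)|(z)\lesssim\bar y^\alpha t^{-5\alpha/2}KD(0)^{1/2}.$$

*The outer part of $v\otimes v$.* Let $\varsigma=\rho_s/K$ and $\vartheta=\frac1{40}$. By (2.1) and (5.1), the integral of $\mathsf k_\tau|v|^2$ over the outer part of $B_{2K}$ is $\lesssim K^{8\alpha}\tau^{-2\alpha}\varsigma^{-1-4\alpha}D$. By (5.3) it is also $\lesssim\varsigma^{-3}F$. We take the geometric mean with weights $1-\vartheta$ and $\vartheta$. By (5.3), the integral outside $B_{2K}$ is $\lesssim F$. Hence the contribution to $|v(t,z)|$ is at most $C\bar y^\alpha$ times
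$$K^{8\alpha}\int_0^t\tau^{-5\alpha/2}\varsigma^{-1-4\alpha-2\vartheta}D^{1-\vartheta}F^\vartheta ds+\int_0^t\tau^{-\alpha/2}F\,ds.$$
By Hölder's inequality, (5.5) and Lemma 5.2, this expression is
$$\lesssim K^{8\alpha}(K/\rho_t)^{4\alpha+3\vartheta}\bar D^{1-\vartheta}Q^\vartheta+Q\lesssim\omega_t\big(K\pi_0^{1/2}+K^{-100\alpha}\bar D\big).$$
In the last step we used $\bar D\le K^{1/20}Q$ and $\vartheta/20=125\alpha$.

*The outer part of $N_Uv$.* By (5.2) and the Cauchy–Schwarz inequality, its contribution is at most $C\bar y^\alpha$ times
$$\Lambda K^{1/2+6\alpha}\Big(\int_0^tD\rho_s^{-11/5}ds\Big)^{1/2}\Big(\int_0^tr^{-1-10\alpha}(r+\rho_s)^{-4/5}ds\Big)^{1/2}.$$
We have $(r+\rho_s)^{-4/5}\lesssim r^{-7/10}(K\tau)^{-1/10}$, so the last integral is $\lesssim K^{-1/10}$. By (5.5), the whole expression is
$$\lesssim K^{7\alpha-1/20}\bar D^{1/2}\rho_t^{-3/5}\le K^{-100\alpha}\bar D^{1/2}\omega_t.$$

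*The inner part of $N_Uv$.* Here $\rho(s,z')\ge\rho_s/2$, so $\omega(s,z')\le2\omega_s\le2\omega_t$. By Lemma 4.1, the contribution is at most $\frac12n(t)\omega_ta_\alpha(t,y)$.

*The inner part of $v\otimes v$.* By (4.1), $|v(s,z')|^2\lesssim n(s)^2\Lambda^2s^{-1/4}\omega_s^2$. The integral of $\mathsf k_\tau$ over the inner region is $\lesssim r^{-1}\min\{1,\rho_s/r\}$, and by (5.5)
$$\omega_s\min\{1,\rho_s/r\}\lesssim\tau^{-1/10}+r^{-3/5}\lesssim\tau^{-3/10}.$$
So the times $s\le T'$ contribute
$$\lesssim n(T')^2\Lambda^2\omega_t\bar y^\alpha\int_0^t\tau^{-4/5-\alpha/2}s^{-1/4}ds\lesssim n(T')^2\Lambda^2\omega_ta_\alpha(t,y).$$
If $t\le T'+h$, then the times $s>T'$ contribute at most $C_vh^{1/8}\bar y^\alpha$, because $|v|\le C_vs^{-1/8}$.

Altogether,
$$n(T'+h)\le n_0+C\Lambda^2n(T')^2+C_vh^{1/8},\qquad n_0=C\big(K\pi_0^{1/2}+K^{-100\alpha}\bar D^{1/2}\big).$$
Here $\Lambda^2n_0\lesssim K^{-98\alpha}$ is small. Choose $h$ with $C_vh^{1/8}\le n_0/2$. Induction over steps of length at most $h$ gives $n(T)\le2n_0$. On $B_{K/4}$ we have $\omega\lesssim1$, and thus $|v|\lesssim n_0\Lambda t^{-1/8}$. Squaring and integrating proves the assertion. ∎

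We now move the center of the half disc along the wall. Put $\varpi(y)=\min\{y,1/y\}^{\alpha/2}$. For $f\in\mathbb V$ let $f^L=Lf(L\,\cdot)$ and
$$F_f(x_0)=\int\frac{|f|^2}{y\,|z-(x_0,0)|^2}dz,\qquad\mathcal P(f)=\int g_f^2\,\varpi\,dz+\int_{\mathbb R}\min\{1,F_f^2\}\,dx_0.$$

**Corollary 5.3.** *We have*
$$\int_{\mathbb R}\min\Big\{1,\int_0^T\sup_{(x_0,0)+B_{K/4}}|v|^2dt\Big\}dx_0\lesssim K^4\mathcal P(v(0))+K^{-\alpha/2}\int_0^T\!\!\int g^2\varpi\,dz\,dt.$$
*Moreover, for $f\in\mathbb V$,*
$$\sum_{L\in2^{\mathbb Z}}L^{-2}\mathcal P(f^L)\lesssim\|\nabla f\|_2^2.\tag{5.6}$$

*Proof.* The first estimate follows from Proposition 5.1, since
$$\bar y^\alpha\int(K+|z-(x_0,0)|)^{-1-\alpha}dx_0\lesssim K^{-\alpha/2}\varpi(y).$$
For the second one, a change of variables gives
$$L^{-2}\mathcal P(f^L)=\int g_f^2\,\varpi(y/L)\,dz+\int L^{-3}\min\{1,L^6F_f^2\}\,dx_0.$$
Now use $\sum_L\varpi(y/L)\lesssim1$, $\sum_LL^{-3}\min\{1,L^6F_f^2\}\lesssim F_f$ and $\int F_f\,dx_0=\pi\|f/y\|_2^2$. ∎

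## 6. Application to the Boundary Value Problem

We return to the random field $U$. For small $\sigma$, Lemma 3.2 and Proposition 4.2 apply in the windows $[0,4^n]$. They give an adapted maximal mild solution $v$ with lifetime $T^*\in(0,\infty]$. For $n\in\mathbb N$ define the stopping time
$$T_n=\min\big\{1,\ \inf\{t:M_j(t)>\delta\text{ for some }j>n\}\big\}.$$
By Lemma 3.4(d), almost surely $T_n=1$ for large $n$.

**Proposition 6.1.** *There are universal constants $\delta$, $\Gamma$ and $\sigma_0>0$ such that for $\sigma\le\sigma_0$, $u_0\in\mathbb V$ and $\mathsf t=\min\{T_n,T^*\}$,*
$$\mathbb E\Big[\sup_{t<\mathsf t}\|v(t)\|_2^2+\int_0^{\mathsf t}\|\nabla v\|_2^2dt\Big]\lesssim\|u_0\|_2^2+4^n\|\nabla u_0\|_2^2.$$

*Proof.* We choose first $\delta$, then $\Gamma$, and finally $\sigma_0$. By a further stopping and monotone convergence, we may assume that $\int_0^{\mathsf t}\|\nabla v\|_2^2$ is bounded. Fix $T<\mathsf t$.

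*Step 1: Decomposition.* For $c=(j,l)\in\mathbb Z\times\mathbb N_0$ let $I_c=[(l-1)4^j,(l+1)4^j]\cap[0,T]$. Let $\Phi_c=\theta(4^{-j}t-l)\Phi_j$, where $\theta(t)=(1-|t|)_+$, and put
$$G_c=\int_0^T\!\!\int v_1v_2\,\partial_y^2\Phi_c\,dz\,dt.$$
The sum of these integrals converges absolutely. This follows from Proposition 4.2(b), since $\sup_{t\le1}M_j=O(1+|j|)$ almost surely by Lemma 3.4(c) and (d).

Call $c$ *bad* if $M_j>\delta$ somewhere on $I_c$. Bad indices satisfy $j\le n$. By Lemma 3.4(a) and (b),
$$\Big|\int_0^T\!\!\int v_1v_2\,\partial_yU\Big|\le C\delta\int_0^T\!\!\int g^2+\sum_{c\text{ bad}}|G_c|.\tag{6.1}$$

*Step 2: Saturation.* Fix a bad $c$ and $s\in[(l-2)4^j,(l-1)4^j]$. Let $k=k^*(j,s)$, $t_k$, $J_k$ and $\lambda$ be as in Lemma 3.3, and put $L=2^{j+k+2}$. Lemma 3.4(c) applies with $J=J_k$ to every $t\in I_c$. Since $c$ is bad,
$$\lambda\ge\lambda_0:=C^{-1}\delta\,\Gamma^{1/2}.\tag{6.2}$$

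Rescale so that $j=0$, which leaves $G_c$, $\iint g^2$ and $\|v\|_2$ unchanged. On $I_c\times[\frac12,2]$ the functions $\Phi_c$, $\partial_y\Phi_c$, $\partial_y^2\Phi_c$, $\partial_t\Phi_c$ and $U$ are $O(M)$, where $M=e^{2\lambda}$.

Let $H=M/\delta$ and $b(x)=b_0((x-x_0)/H)$, where $b_0\in C_c^\infty(-1,1)$ has integral one. Put $\mathsf Q=[x_0-H,x_0+H]\times[\frac12,2]$ and
$$G(x_0)=\int_0^T\!\!\int b\,v_1v_2\,\partial_y^2\Phi_c,\qquad e(x_0)=\int_{I_c}\!\int_{\mathsf Q}g^2+\sum_{t\in\{0,T\}\cap I_c}\int_{\mathsf Q}|v(t)|^2.$$
The field $\psi=(b\,\partial_y\Phi_c,-b'\Phi_c)$ is solenoidal and supported in $\mathsf Q$. It satisfies
$$v\otimes v:\nabla\psi=b\,v_1v_2\,\partial_y^2\Phi_c+O(M/H)|v|^2.$$
Test (4.4) with $\psi$. All terms except $\iint v\otimes v:\nabla\psi$ are linear in $v$. In $\int v\cdot\partial_t\psi$ we move the $y$-derivative onto $v_1$. We obtain
$$|G(x_0)|\lesssim\delta e(x_0)+M^2H^{1/2}e(x_0)^{1/2}\lesssim\delta e(x_0)+\delta^{-1}M^4H.$$
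On the other hand, $|G(x_0)|\lesssim MH\int_{I_c}\sup_{\mathsf Q}|v|^2dt$. Since $G_c=H^{-1}\int G(x_0)\,dx_0$, the two bounds give
$$|G_c|\lesssim\frac\delta H\int e(x_0)\,dx_0+\frac{M^4}\delta\int\min\Big\{1,\int_{I_c}\sup_{\mathsf Q}|v|^2dt\Big\}dx_0.\tag{6.3}$$
The first term does not depend on $H$. By bounded overlap, its sum over all $c$ is $\lesssim\delta\mathcal E$, where
$$\mathcal E=\|u_0\|_2^2+\|v(T)\|_2^2+\int_0^T\|\nabla v\|_2^2\,dt.$$

*Step 3: Counting the active boxes.* We may assume that $t_k<T$, since otherwise $G_c=0$. For almost every $s$ we have $v(t_k)\in\mathbb V$. Rescale $J_k$ to $[0,1]$, which produces a factor $2^{k+2}$ in the measure $dx_0$.

Apply Corollary 5.3 with $K=e^{m_1\lambda}$. Recall that $\lambda\ge k+2$. We can therefore choose $m_1$, depending only on $\delta$, such that $K$ is admissible in Section 5, $K\ge H+2$, and
$$\delta^{-1}M^42^kK^{-\alpha/2}\le\delta8^{-k}.$$
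In the original variables, the last term of (6.3) is then
$$\lesssim e^{m_2\lambda}\mathcal P(v(t_k)^L)+\delta8^{-k}\int_{J_k\cap[0,T]}\int g^2\varpi(y/L)\,dz\,dt,\tag{6.4}$$
where $m_2$ depends only on $\delta$.

Average over $s$ and sum over $c$. For fixed $j$, $k$ and $t$, the set of $s\ge-2\cdot4^j$ with $t\in J_k$ has measure $\lesssim4^{j+k}$. So the last term of (6.4) contributes
$$\lesssim\delta\sum_k2^{-k}\int_0^T\!\!\int g^2\sum_j\varpi(2^{-j-k-2}y)\,dz\,dt\lesssim\delta\mathcal E.$$
We now fix $\delta$ so small that the terms $C\delta\mathcal E$ can be absorbed in (1.2). Using (6.1), and inserting the factor $e^{\lambda-\lambda_0}\ge1$ from (6.2), we get
$$\sup_{t<\mathsf t}\|v\|_2^2+\int_0^{\mathsf t}\|\nabla v\|_2^2\,dt\lesssim\|u_0\|_2^2+e^{-\lambda_0}\Xi,\tag{6.5}$$
where
$$\Xi=\sum_{j\le n}\sum_{k\ge0}4^{-j}\int_{-2\cdot4^j}^\infty1_{k^*=k}\,e^{(m_2+1)\lambda}\,1_{t_k<\mathsf t}\,\mathcal P\big(v(t_k)^{2^{j+k+2}}\big)\,ds.$$

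*Step 4: Taking expectations.* The last two factors in the integrand are $\mathcal F_{t_k}$-measurable. By Lemma 3.3, we may replace the first two by $Ce^{-5k}$ in $\mathbb E\Xi$.

Where $t_k>0$, we substitute $t=t_k$ and use $4^{-j}=4^{k+2}L^{-2}$ together with (5.6). The set of $s$ with $t_k=0$ has measure $\lesssim4^{j+k}$, and $\mathcal P(u_0^L)\lesssim4^{j+k}\|\nabla u_0\|_2^2$. As $\sum_k16^ke^{-5k}<\infty$, we obtain
$$\mathbb E\Xi\lesssim\mathbb E\int_0^{\mathsf t}\|\nabla v\|_2^2dt+4^n\|\nabla u_0\|_2^2.$$
The constant does not depend on $\Gamma$, as long as $\Gamma\sigma^2\le c'_{m_2+1}$. Choose $\Gamma$, and hence $\lambda_0$, so large that the first term can be absorbed in (6.5). Finally, choose $\sigma_0$ such that Lemma 3.2 applies with $m=1$ and Lemma 3.3 with $m=\max\{m_2+1,7\}$. ∎

**Theorem 6.2.** *Let $0\le\sigma\le\sigma_0$, and let $u_0\in H^1_0(\mathbb R^2_+)$ be solenoidal.*

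*(a) Almost surely, (1.1) has a unique solution $u=Ue_1+v$ on $[0,\infty)$. It is adapted, and for every $T<\infty$,*
$$v\in C([0,T];\mathbb H)\cap L^2(0,T;\mathbb V),\qquad\sup_{t\le T,\ z\in\mathbb R^2_+}t^{1/8}\bar y^{-1/10}|v(t,z)|<\infty.$$

*(b) Let $\varrho\in C_c^\infty(0,1)$ be a probability density, $\varrho_\varepsilon=\varepsilon^{-1}\varrho(\cdot/\varepsilon)$ and $U_\varepsilon=\varrho_\varepsilon*_tU$. Let $u_\varepsilon=U_\varepsilon e_1+v_\varepsilon$, with $v_\varepsilon$ of finite energy, be the classical solution for the smooth boundary data $\sigma(\varrho_\varepsilon*\dot W)e_1$. Then for every $T<\infty$,*
$$\sup_{t\le T}t^{1/8}\|v_\varepsilon(t)-v(t)\|_\infty\to0\quad\text{in probability as }\varepsilon\to0.$$
*In particular, $u_\varepsilon\to u$ in probability, locally uniformly in $(0,\infty)\times\mathbb R^2_+$.*

*Proof.* (a) By Proposition 4.2 it remains to show that $T^*=\infty$. Rescaling preserves $\sigma$, so it suffices to exclude $T^*<1$. Fix $n$ and $E_0$, and let $\mathsf t$ be as in Proposition 6.1. By that proposition, we only need to show that
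$$\mathcal B=\Big\{T^*<T_n,\ \sup_{t<T^*}\|v(t)\|_2\le E_0\Big\}$$
is a null set.

Let $\mathsf t_N$ be the first time at which $\sup_{s\le t}s^{1/8}\|v(s)\|_\infty$ exceeds $N$, truncated at $\mathsf t$. Then $\mathsf t_N\uparrow\mathsf t$, and $\mathsf t_N<\mathsf t=T^*$ on $\mathcal B$. For $j<0$ put
$$\Theta_j=\int_0^1e^{7\lambda}\|\nabla v(t_{k^*})\|_2^2\,1_{\mathsf t_N<t_{k^*}<\mathsf t}\,ds,$$
with $k^*=k^*(j,s)$ and $\lambda$ from Lemma 3.3. That lemma gives
$$\mathbb E\Theta_j\lesssim\mathbb E\int_{\mathsf t_N}^{\mathsf t}\|\nabla v\|_2^2dt,\qquad\mathbb E\big|\{s\in[0,1]:k^*>|j|/2\}\big|\lesssim e^{-5|j|/2}=o(4^j).\tag{6.6}$$

On $\mathcal B$, let $s\in(T^*-4^j,T^*)$. Then $T^*$ lies in the interior of the window $J_{k^*}$, whose scale is $L=2^{j+k^*+2}$. Put $f=v(t_{k^*})$, which belongs to $\mathbb V$ for almost every $s$. The smallness condition of Proposition 4.2(a) must fail in this window, so $e^{2\lambda}\|f^L\|_{40}\ge c$. The Gagliardo–Nirenberg inequality gives
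$$\|f^L\|_{40}\lesssim E_0^{1/20}(L\|\nabla f\|_2)^{19/20}.$$
Since $L^2\le4^je^{2\lambda}$, it follows that
$$e^{7\lambda}\|\nabla f\|_2^2\ge c(E_0)4^{-j}.$$

By the second part of (6.6), outside an event whose probability tends to zero as $j\to-\infty$, at least half of these $s$ satisfy $k^*\le|j|/2$. For such $s$ we have $t_{k^*}\ge T^*-4^j-2^j$, which exceeds $\mathsf t_N$ when $|j|$ is large. Hence
$$\mathbb P(\mathcal B)\le\liminf_{j\to-\infty}\mathbb P\big(\Theta_j\ge c(E_0)/2\big)\le C(E_0)\,\mathbb E\int_{\mathsf t_N}^{\mathsf t}\|\nabla v\|_2^2dt.$$
The right-hand side tends to zero as $N\to\infty$, by Proposition 6.1 and dominated convergence.

(b) By scaling, let $T=1$. Convexity of $\mathcal L$ and Lemma 3.2 give
$$\mathbb E\mathcal L(U_\varepsilon)\le\int\varrho_\varepsilon(s)\,\mathbb E\mathcal L_{[-s,1-s]}(U)\,ds\lesssim1.$$
The function $\bar y^{1+\alpha}U$ is continuous and vanishes for $t\le0$. By the bound preceding (3.1), it tends to zero as $y\to0$ and as $y\to\infty$, uniformly for $t\le1$. Thus $\sup\bar y^{1+\alpha}|U_\varepsilon-U|\to0$ almost surely.

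By Proposition 4.2(c), the mild solutions for $U_\varepsilon$ converge to $v$ in probability. They have finite energy by Proposition 4.2(b). So they coincide with $v_\varepsilon$ by the classical uniqueness theorem in two dimensions [20]. ∎

**Remark 6.3.**

(a) For $0<\sigma\le\sigma_0$, the Cameron–Martin theorem extends Theorem 6.2 to wall velocities $\sigma\dot W+b(t)$ with an arbitrary deterministic $b\in L^2_{\mathrm{loc}}([0,\infty))$. Thus the mean velocity of the wall may be large.

(b) Two questions remain open here. The first is whether well-posedness breaks down for large $\sigma$, where the wall layer has a large Reynolds number on every scale. The second is whether the energy estimate extends to noise which varies along the wall. In that case the linear solution interacts with itself, and this singular term would have to be renormalized first.
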